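\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Mean curvature flow with Snell's law]{Level set mean curvature flow in a two-phase medium with Snell's law on the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level set equation of mean curvature flow when the surface tension, the mobility and the forcing jump across a smooth hypersurface, on which the fronts obey Snell's law. For non-characteristic interfaces, and also for flat ones without forcing, we prove that strong comparison holds if and only if the interface does not trap the fronts which are parallel to it. In that case there is a unique continuous solution for every continuous initial datum. When the surface tension jumps, it is the limit of the classical flows in smoothed media. As an application, we determine for smooth non-characteristic interfaces when curvature flow with a discontinuous forcing has continuous solutions. Their existence was conjectured by De Zan and Soravia. It holds, for instance, if the forcing dominates the curvature of the interface, and it fails in general.
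\end{abstract}

\keywords{Mean curvature flow, level set method, discontinuous coefficients, Kirchhoff conditions, comparison, viscosity solutions}

\maketitle

\section{Introduction.}

\subsection{General description of the problem.}
This article deals with fronts moving by mean curvature through two materials. A smooth closed hypersurface $\Sigma$ divides the flat torus $\T^n$, $n\geq2$, into two open phases $\Omega_1,\Omega_2$. Each phase has its own surface tension $a_i>0$, mobility $m_i>0$ and forcing $f_i$. In $\Omega_i$, a front with outer normal $\nu$ and mean curvature $\kappa$ moves with the velocity
$$V=m_i\,(f_i-\kappa-\partial_\nu\log a_i).$$
This is a gradient flow of the energy $\int_{\partial E}a-\int_E af$. Where the front crosses $\Sigma$, the balance of forces is Snell's law $a_1\cos\theta_1=a_2\cos\theta_2$, where $\theta_1,\theta_2$ are the angles between the front and $\Sigma$.

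Write $u_i=u|_{\overline\Omega_i}$, and let $\partial_i$ be the derivative along the normal to $\Sigma$ pointing into $\Omega_i$. The level set formulation is
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
F_i[u]=0&\text{in }\Omega_i\times(0,T),\ i=1,2,\\[1mm]
\displaystyle a_1\frac{\partial_1u}{|Du_1|}+a_2\frac{\partial_2u}{|Du_2|}=0&\text{on }\Sigma\times(0,T),
\end{array}\right.
\end{equation}
where
$$F_i[u]=\frac{u_t}{m_i}-|Du|\operatorname{div}\frac{Du}{|Du|}-D\log a_i\cdot Du-f_i|Du|.$$
The second line of \eqref{pb} is a nonlinear Kirchhoff condition. We ask whether this problem is well posed, as it is for smooth coefficients.

The answer depends on the fronts which are parallel to $\Sigma$. Let $h_i$ be the mean curvature of $\Sigma$ as the boundary of $\Omega_i$, positive if $\Omega_i$ is a ball, and set
\begin{equation}\label{defb}
b_i^\pm=h_i-\partial_i\log a_i\mp f_i\qquad\text{on }\Sigma .
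\end{equation}
Then $m_ib_i^\pm$ is the velocity, counted away from $\Sigma$, of a parallel front in $\Omega_i$ infinitely close to $\Sigma$. The sign is $+$ if $u$ increases away from $\Sigma$, and $-$ otherwise. We call $\Sigma$ \emph{non-characteristic} if none of the $b_i^\pm$ vanishes at any point.

\subsection{Previous results.}
The level set method goes back to Evans and Spruck \cite{es} and Chen, Giga and Goto \cite{cgg}. For smooth inhomogeneous media we refer to \cite{giga,cdm}, and for prescribed contact angles on a boundary to Barles \cite{barles} and Ishii and Sato \cite{is}.

For discontinuous coefficients, the closest work is that of De Zan and Soravia \cite{ds}. They consider a constant surface tension and a forcing which jumps across Lipschitz hypersurfaces. They prove a comparison principle which gives the uniqueness of \emph{continuous} solutions of the Dirichlet problem, and they conjecture that continuous solutions exist. Giga, Mitake and Tran \cite{gmt} work with maximal solutions when a source term is discontinuous. Kr\"amer, Laux and Takasao \cite{klt} study rough weights through a distributional formulation of the motion of the level sets. We know of no earlier comparison principle for the level set equation with a jump of the surface tension.

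Viscosity solutions on junctions were developed by Imbert and Monneau \cite{im} and Lions and Souganidis \cite{ls16,ls17}; see the book \cite{bc}. These works use Hamiltonians which are coercive in the normal direction. Imbert and Nguyen \cite{in} allow a diffusion which vanishes on the junction. Barles, Ley and Topp \cite{blt} treat stationary problems on one-dimensional networks where each edge is either elliptic or coercive at the vertex. Problem \eqref{pb} is outside these frameworks. Its normal diffusion degenerates according to the direction of the gradient, it need not be coercive there, and its Kirchhoff condition is singular and bounded in the slopes.

\subsection{Main results.}
We assume that, on each component of $\Sigma$, each of the functions $a_1-a_2$ and $b_i^\pm$ either has no zero or vanishes identically. The \emph{non-trapping condition} is
\begin{equation}\label{NT}\tag{NT}
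b_i^\pm<0\quad\Longrightarrow\quad a_i\geq a_j\ \text{ and }\ b_j^\mp>0\qquad(j\neq i).
\end{equation}
It says that a parallel front which reaches $\Sigma$ can cross it without increasing its surface tension, and then moves away on the other side.

We prove that the comparison principle for semicontinuous sub- and supersolutions holds if and only if \eqref{NT} holds (Theorems~\ref{comp} and~\ref{trap}). Under \eqref{NT} there is a unique continuous solution (Theorem~\ref{exist}). If $a_1<a_2$, it is the limit of the classical flows in smoothed media, whatever the profile of the transition layer (Theorem~\ref{approx}).

Two cases are worth stating. Suppose first that $a_1<a_2$ are constants and $f=0$. Then the flow is well posed if $\Omega_1$ is strictly mean convex or $\Sigma$ is minimal, and comparison fails as soon as $h_1<0$ at one point. Suppose next that $a\equiv1$, as in \cite{ds}, and that $\Sigma$ is non-characteristic. Then continuous solutions exist for all data if and only if there is no point where $f_j<h_i<f_i$ (Corollary~\ref{dzs}). In particular the conjecture of \cite{ds} is false without a condition on the curvature of $\Sigma$.

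We do not treat interfaces on which some $b_i^\pm$ vanishes at some points of a component but not at all of them, except for the negative results of Section~\ref{sec-trap}. Nor do we treat nonsmooth interfaces, or propose a notion of solution when \eqref{NT} fails.

The comparison proof has two parts. On $\Sigma$, we reduce the problem to functions of the normal variable and study their one-sided slopes. The use of the slopes between the two Dini derivatives comes from \cite{ls16,ls17}. The observation that ellipticity forces differentiability and a strong Kirchhoff condition is taken from \cite{blt}. Doubling first and then analysing the two points separately is in the spirit of Forcadel, Imbert and Monneau \cite{fim}. Near $\Sigma$, where no bound on the normal slope is available, we need a new doubling of variables. It is homogeneous in the two distances to $\Sigma$, and its form depends on the sign of $b_i^\pm$.

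The paper is organized as follows. Section~\ref{sec-eq} describes the equation near the interface, and Section~\ref{sec-def} defines the solutions. Comparison is proved in Section~\ref{sec-comp}, and existence and approximation in Section~\ref{sec-ex}. Section~\ref{sec-trap} deals with trapping interfaces. The Appendix contains the proof of a local avoidance lemma.

\section{The equation and Snell's law near the interface.}\label{sec-eq}

\subsection{Assumptions.}
We have $\T^n=\Omega_1\sqcup\Sigma\sqcup\Omega_2$ and $\partial\Omega_1=\partial\Omega_2=\Sigma$. The functions $a_i,m_i>0$ and $f_i$ belong to $C^\infty(\overline\Omega_i)$. On each component of $\Sigma$,
\begin{equation}\label{A1}\tag{A1}
a_1-a_2\text{ has no zero or vanishes identically.}
\end{equation}
These assumptions hold throughout the paper. When stated, we also assume that on each component
\begin{equation}\label{A2}\tag{A2}
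\text{each }b_i^\pm\text{ has no zero or vanishes identically.}
\end{equation}
When we work near one component, we label the phases so that $a_1\leq a_2$ on it.

\subsection{Normal coordinates.}
In $\overline\Omega_i$, near $\Sigma$, we write $z=(x,y)$. Here $x\geq0$ is the distance to $\Sigma$ and $y$ is the nearest point of $\Sigma$, read in one of finitely many charts. Gradients are written $P=(p,q)$. Their norms are taken in the Euclidean metric of $\T^n$, so that $|P|^2=p^2+|q|^2$. If $P=D\phi\neq0$, then
\begin{equation}\label{F}
F_i[\phi]=\frac{\phi_t}{m_i}+H(z,P)-\sum_k D^2\phi[e_k,e_k],
\end{equation}
where $D^2\phi$ is the Hessian in the coordinates and $(e_k)$ is any orthonormal basis of $\ker P$. The function $H=H_i$ is smooth for $P\neq0$ and positively $1$-homogeneous in $P$. By \eqref{defb}, $H=b_i^\pm(y)p$ when $x=0$, $q=0$ and $\pm p>0$. Hence, on $\{\pm p\geq0\}$, the remainder $\tilde H=H-b_i^\pm(y)p$ satisfies
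\begin{equation}\label{Ht}
|\tilde H|+|D_y\tilde H|+|p\,\partial_p\tilde H|+|x\,\partial_x\tilde H|\leq C(|q|+x|p|),\qquad |D_q\tilde H|\leq C.
\end{equation}
In particular, for a function $\phi(y,t)+\psi(x)$ with gradient $(p,q)\neq0$ and $\pm p\geq0$,
\begin{equation}\label{sep}
F_i[\phi+\psi]\geq\frac{\phi_t}{m_i}+b_i^\pm(y)\,p-\frac{|q|^2}{p^2+|q|^2}\,\psi''-C\big(|q|+x|p|+|D_y^2\phi|\big).
\end{equation}

\subsection{The junction function.}
Let $k=a_1/a_2\leq1$. We solve Snell's law for the slope in $\Omega_2$ and write it as $J=0$, where
$$J=p_2+S(y,p_1,q),\qquad S(y,p,q)=\begin{cases}\dfrac{k\,p\,|q|}{\sqrt{|q|^2+(1-k^2)p^2}}&\text{if }k<1,\\[3mm] p&\text{if }k\equiv1,\end{cases}$$
and $S(y,0,0)=0$. For $q\neq0$, $J$ has the sign of $\sum_i a_ip_i(p_i^2+|q|^2)^{-1/2}$. The function $S$ is continuous, positively $1$-homogeneous in $(p,q)$, and odd and nondecreasing in $p$. If $k<1$, then $|S|\leq C|q|$. In both cases,
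\begin{equation}\label{SLip}
|S(y,p,q)-S(y',p,q')|\leq C\big(|y-y'|\,|q|+\big||q|-|q'|\big|\big)\quad\text{for all }p\in\R.
\end{equation}

\section{Definition of viscosity solutions.}\label{sec-def}

Test functions are continuous, and of class $C^2$ on each $\overline\Omega_i\times(0,T)$. On $\Sigma$ we write $J[\phi]$ for the value of $J$ at $p_i=\partial_i\phi$, $q=D_y\phi$. As usual, $F_{i*}$ and $F_i^*$ are the semicontinuous envelopes of $F_i$, which differ from $F_i$ only at $D\phi=0$. We use the relaxed junction condition of \cite{ls16,bc}.

\begin{defi}
A function $u\in USC(\T^n\times[0,T))$ is a subsolution of \eqref{pb} if, whenever $u-\phi$ has a local maximum at $(z,t)$ with $t>0$,
$$F_{i*}[\phi]\leq0\ \text{ if }z\in\Omega_i,\qquad\min\{F_{1*}[\phi],F_{2*}[\phi],-J[\phi]\}\leq0\ \text{ if }z\in\Sigma.$$
A function $v\in LSC(\T^n\times[0,T))$ is a supersolution if, at the local minima of $v-\phi$ with $t>0$,
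$$F_i^*[\phi]\geq0\ \text{ if }z\in\Omega_i,\qquad\max\{F_1^*[\phi],F_2^*[\phi],-J[\phi]\}\geq0\ \text{ if }z\in\Sigma.$$
A solution is a continuous function with both properties.
\end{defi}

The \emph{reflected problem} is \eqref{pb} with $f$ replaced by $-f$. Reflection exchanges $b_i^+$ and $b_i^-$, and it preserves \eqref{NT}. A function $v$ is a supersolution if and only if $-v$ is a subsolution of the reflected problem.

A closed set $E\subset\T^n\times[0,T)$ is a \emph{subflow} if $\one_E$ is a subsolution. This means that the subsolution inequality holds wherever $\phi|_E$ has a local minimum. A \emph{coflow} is a subflow of the reflected problem.

\begin{lema}\label{level}
If $u$ is a subsolution, then $\{u\geq s\}$ is a subflow. If $v$ is a supersolution, then $\{v\leq s\}$ is a coflow.
\end{lema}

\begin{proof}
If $\theta$ is smooth with $\theta'>0$, then replacing $\phi$ by $\theta(\phi)$ multiplies $F_{i*}$ and $J$ by $\theta'$. So $\theta(u)$ is a subsolution. Take $\theta_l(r)=\frac12(1+\tanh(l(r-s)+\sqrt l))$. The upper half-relaxed limit of $\theta_l(u)$ is $\one_{\{u\geq s\}}$, and it is a subsolution by the usual stability argument. The second claim follows by reflection.
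\end{proof}

\begin{lema}\label{two}
Let $E$ be a subflow and $G$ a coflow. Suppose that a $C^2$ function $\Psi$ has a local minimum on $E\times G$ at $(z,t,z',t')$, where $z,z'\in\Omega_i$ and $t,t'>0$. Suppose that $P=D_z\Psi$ and $P'=-D_{z'}\Psi$ are nonzero, and let $(e_k)$, $(e_k')$ be orthonormal bases of their kernels. Write $m=m_i(z)$ and $m'=m_i(z')$. Then, for all $\lambda,\lambda'>0$,
\begin{equation}\label{twoeq}
\lambda^2\Big(\frac{\Psi_t}{m}+H(z,P)\Big)+\lambda'^2\Big(\frac{\Psi_{t'}}{m'}-H(z',P')\Big)\leq\sum_kD^2\Psi[\xi_k,\xi_k],
\end{equation}
where $\xi_k=(\lambda e_k,\lambda'e_k')$ and $D^2$ acts on $(z,z')$. If instead $\Psi(z,z',t)$ has a local minimum among pairs with the same time, then
$$\Psi_t+mH(z,P)-m'H(z',P')\leq\sum_kD^2\Psi[\xi_k,\xi_k]\quad\text{with }\lambda^2=m,\ \lambda'^2=m'.$$
\end{lema}

\begin{proof}
The function $\one_E+\one_G-\Psi$ has a local maximum. For each $\gamma>0$, Ishii's lemma \cite[Theorem 3.2]{cil} gives limiting superjets whose Hessians satisfy $\operatorname{diag}(X,X')\leq A+\gamma A^2$, where $A$ is the full Hessian of $\Psi$. Multiply the two viscosity inequalities by $\lambda^2$ and $\lambda'^2$, add them, and let $\gamma\to0$. For the last claim use the parabolic version \cite[Theorem 8.3]{cil}.
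\end{proof}

Away from $\Sigma$, a first contact is excluded locally. For mean curvature flow this is Ilmanen's localized avoidance principle \cite[Appendix C]{ccms}. We adapt it to our operators in the Appendix.

\begin{lema}\label{local}
Let $E$ be a subflow and $G$ a coflow near $(z_0,t_0)$, where $z_0\in\Omega_i$. If $E\cap G$ has no point with $t<t_0$ in some neighborhood of $(z_0,t_0)$, then $(z_0,t_0)\notin E\cap G$.
\end{lema}

\section{Comparison for non-trapping interfaces.}\label{sec-comp}

\begin{teo}\label{comp}
Assume \eqref{A2} and \eqref{NT}. A subflow and a coflow which are disjoint at $t=0$ are disjoint. Consequently, if $u$ is a subsolution, $v$ is a supersolution and $u\leq v$ at $t=0$, then $u\leq v$ on $\T^n\times[0,T)$.
\end{teo}

Before the proof, we study one subflow $E$ at a point $(\bar y,\bar t)\in E$ with $\bar y\in\Sigma$ and $\bar t>0$. We assume \eqref{A2} and \eqref{NT} in the whole section.

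Let $N$ be a small compact neighborhood of $(\bar y,\bar t)$ in $\Sigma\times(0,T)$. A \emph{tangential test function} is a smooth $\phi(y,t)$ which vanishes at $(\bar y,\bar t)$ and is positive at the other points of $E\cap N$. Its \emph{profiles} are
$$U_i(x)=\max\{-\phi(y,t):\ (y,t)\in N,\ (x,y)\in\overline\Omega_i,\ (x,y,t)\in E\},$$
with $\max\emptyset=-\infty$. They are upper semicontinuous and $U_i(0)=0$. If $x\to0$ and $U_i(x)\geq-o(1)$, then the maximizers converge to $(\bar y,\bar t)$. If moreover $U_i-\psi$ has a local maximum at $x>0$, then $\phi+\psi$ has a local minimum on $E$. When $\psi'(x)\neq0$, the right-hand side of \eqref{sep} is therefore nonpositive at that point. We set
$$\underline p_i=\liminf_{x\to0^+}\frac{U_i(x)}x,\qquad\overline p_i=\limsup_{x\to0^+}\frac{U_i(x)}x,\qquad\bar q=D_y\phi(\bar y,\bar t).$$

\begin{lema}\label{slopes}
\begin{itemize}
\item[(i)] If $b_i^+>0$, or if $b_i^+\equiv0$ and $\bar q\neq0$, then $\overline p_i<+\infty$.
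\item[(ii)] If $\underline p_i<p<\overline p_i$ and $\pm p>0$, then $\bar q=0$ and $\phi_t/m_i+b_i^\pm p\leq C|D_y^2\phi|$ at $(\bar y,\bar t)$, with $C$ independent of $p$.
\item[(iii)] If $b_i^-<0$, then $\underline p_i>-\infty$.
\item[(iv)] If $\bar q\neq0$, and $p_1>\overline p_1$, $p_2>\overline p_2$ are real, then $p_2+S(\bar y,p_1,\bar q)\geq0$.
\end{itemize}
\end{lema}

\begin{proof}
(i) Suppose that $\overline p_i=+\infty$. Given $\Lambda\geq1$ and a small $x_1>0$, let $\psi(x)=\Lambda^{-1}\log(1+Lx)$, where $L\geq1/x_1$ is so large that $\psi(x_1)>U_i(x_1)$. Then $U_i-\psi$ has a positive maximum in $(0,x_1)$. At that point $\psi'\geq(2\Lambda x_1)^{-1}$, $x\psi'\leq1$ and $\psi''=-\Lambda\psi'^2$. So \eqref{sep} gives
$$b_i^+\psi'+\Lambda\frac{|q|^2\psi'^2}{\psi'^2+|q|^2}\leq C,$$
with $C$ independent of $\Lambda$ and $x_1$. Let $x_1\to0$. If $b_i^+>0$, this is impossible. If $b_i^+\equiv0$, we get $\Lambda|\bar q|^2\leq C$ for all $\Lambda$, so $\bar q=0$.

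(ii) For any $\Lambda\geq0$, the function $U_i(x)-px+\Lambda x^2$ takes both signs arbitrarily close to $0$. So it has positive local maxima at points tending to $0$. Passing to the limit in \eqref{sep}, we obtain at $(\bar y,\bar t)$
$$\frac{\phi_t}{m_i}+b_i^\pm p+\frac{2\Lambda|\bar q|^2}{p^2+|\bar q|^2}\leq C(|\bar q|+|D_y^2\phi|).$$
Since $\Lambda$ is arbitrary, both claims follow.

(iii) Suppose that $\underline p_i=-\infty$. The inequality in (ii) fails for very negative $p$, so $\overline p_i=-\infty$. By \eqref{NT}, $a_i\geq a_j$ and $b_j^+>0$, and then $\overline p_j<+\infty$ by (i). For large $L$ and any $L'$, the test function equal to $\phi+Lx$ in $\overline\Omega_j$ and to $\phi-L'x$ in $\overline\Omega_i$ has a local minimum on $E$ at $(\bar y,\bar t)$. By \eqref{sep}, $F_j>0$ if $L$ is large, and $F_i>0$ if $L'$ is large. Since $i=2$ or $k\equiv1$, we also have $J<0$ if $L'$ is large in terms of $L$. This contradicts the definition of a subflow.

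(iv) For any $\Lambda$, the test function equal to $\phi+p_ix-\Lambda x^2$ in $\overline\Omega_i$ has a local minimum on $E$ at $(\bar y,\bar t)$. For large $\Lambda$, \eqref{sep} gives $F_1>0$ and $F_2>0$. Hence $J\geq0$.
\end{proof}

When $\bar q=0$, the next lemma replaces (iv). It says that $E$ can reach $\Sigma$ with zero tangential slope only from a side where parallel fronts move toward $\Sigma$.

\begin{lema}\label{arrive}
Choose a chart with $\bar y=0$. Suppose that
$$\phi=\tau(t-\bar t)+A\big(|y|^4+(t-\bar t)^2\big),\qquad\tau>0,\ A>0,$$
is a tangential test function. Then, for some $i$, we have $b_i^+<0$ and $\overline p_i\geq\tau/\beta_i$, where $\beta_i=m_i(\bar y)|b_i^+(\bar y)|$.
\end{lema}

\begin{proof}
Translate time so that $\bar t=0$. If the lemma fails, then each phase satisfies one of
$$\text{(a)}\ \ b_i^+\geq0\text{ near }\bar y,\qquad\text{(b)}\ \ b_i^+<0\text{ and }\overline p_i<\tau/\beta_i.$$

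\noindent{\it Step 1. There are $\gamma,c>0$ such that $\gamma|y|^4+ct\geq0$ on $E$ near the origin.}
It is enough to work in one phase $\overline\Omega_i$ and with $t<0$. Fix $\tau'\in(0,\tau)$. In case (b), choose it together with $\beta''>\beta'>\beta_i$ so that $\overline p_i<\tau'/\beta''$. If $\gamma$ is large and $t_1<0$ is small, then $\phi\leq-\tau'|t|$ on
$$D=\{(y,t):\ t_1\leq t<0,\ \zeta\leq1\},\qquad\text{where }\zeta=\gamma|y|^4/|t|.$$
In particular $E$ does not meet $\{x=0\}\times D$.

We choose $d>0$ and $v>0$, with $v|t_1|<d$, such that $E$ has no point with $t=t_1$, $\zeta\leq1$ and $x\leq d$. In case (a), any small $d$ works because $E$ is closed, and we take $v=d/(2|t_1|)$. In case (b), we take $d=\beta''|t_1|$ and $v=\beta'$. Indeed such a point would give $U_i(x)\geq\tau'x/\beta''$, which is impossible for small $t_1$.

Let $w=x+v(t-t_1)-d(1-\zeta)$. Suppose that $w<0$ at a point of $E$ with $t_1\leq t<0$. For small $\delta>0$, the function $w+\delta/|t|$ then has a negative minimum on this part of $E$. At the minimum point $\zeta<1$ and $x<d$, so that $x>0$ and $t>t_1$. Since $|D_y\zeta|+|D_y^2\zeta|\leq C\sqrt{\gamma\zeta/|t|}$, inequality \eqref{sep} gives
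$$v+\frac{d\,\zeta}{|t|}+m_ib_i^+(y)\leq Cd\Big(1+\sqrt{\gamma\zeta/|t|}\Big).$$
By Young's inequality, $v+m_ib_i^+(y)\leq C_\gamma d$. In both cases this is false when $t_1$ is small enough. So $w\geq0$ on $E$ for $t_1\leq t<0$. With $2c=1-v|t_1|/d$, we get $\zeta\geq c$ whenever $x\leq cd$, which is the claim.

\smallskip
\noindent{\it Step 2. Conclusion.}
Minimize $(\gamma+1)|y|^4+ct+t^2+x^4-\delta x$ on $E$ near the origin, in both phases. The minimum is nonpositive, and by Step 1 the minimizers tend to the origin as $\delta\to0$. A minimizer on $\Sigma$ must be the origin itself, where $J\leq-\delta<0$. So $F_{i*}\leq0$ holds at the minimizer for some $i$. The first and second spatial derivatives tend to $0$, so we get $c\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
The second claim follows from the first by Lemma~\ref{level}, applied to $\{u\geq s\}$ and $\{v\leq s'\}$ with $s'<s$. So let $E$ be a subflow and $G$ a coflow which meet for the first time at $t_0>0$. By Lemma~\ref{local}, all their common points at time $t_0$ lie on $\Sigma$. We fix a component of $\Sigma$ containing one of them, and a thin closed collar of this component in each phase.

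\smallskip
\noindent{\it Step 1. The doubling of variables.}
For $x,x'\geq0$, set $\Theta_i(x,x)=0$ and, when $\pm(x-x')>0$,
\begin{equation}\label{Theta}
\Theta_i(x,x')=\begin{cases}\e^{-2}\big(\sqrt x-\sqrt{x'}\big)^2&\text{if }b_i^\pm>0,\\[1mm] \big(\e^{-1}|\log(x/x')|-1\big)_+^4&\text{if }b_i^\pm\leq0.\end{cases}
\end{equation}
The second expression is $+\infty$ if $xx'=0$. The function $\Theta_i$ is lower semicontinuous. Let $\rho=\rho(y,y')$ be the distance between $y$ and $y'$ in $\T^n$, and set
$$\Psi=t+t'+\frac{(t-t')^2}{\e^2}+e^{-K(x+x')}\frac{\rho^4}{\e^4}+\Theta_i(x,x').$$
The constant $K$ is fixed in Step 4 and does not depend on $\e$. Such weights are classical for Neumann problems \cite{barles,is}.

Fix $T'\in(t_0,T)$. We minimize $\Psi$ over $i\in\{1,2\}$ and over $(z,t)\in E$, $(z',t')\in G$ with $z,z'$ in the collar of $\overline\Omega_i$ and $t,t'\leq T'$. The minimum is at most $2t_0$. As $\e\to0$, the minimizers therefore accumulate only at common points of $E$ and $G$ at time $t_0$. Hence $x,x'\to0$, $t,t'\to t_0$, and the last three terms of $\Psi$ tend to $0$.

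At a minimizer write $D_z\Psi=(p,q)$, $-D_{z'}\Psi=(p',q')$, $\Psi_t=1+\tau$ and $\Psi_{t'}=1-\tau$. In a chart, $\rho^2$ is a positive definite quadratic form in $y-y'$ with smooth coefficients. Thus
\begin{equation}\label{small}
\rho=o(\e),\quad|q|\asymp\frac{\rho^3}{\e^4},\quad|q-q'|\leq C\rho|q|,\quad|q|+|\tau|=o(\e^{-1}).
\end{equation}
For the same reason, the Hessian of the fourth term of $\Psi$, in a direction $(\xi,\xi')$ with tangential components $(\xi_y,\xi_y')$, is at most
\begin{equation}\label{hess}
C\e^{-4}\big(\rho^2|\xi_y-\xi'_y|^2+\rho^4(|\xi|^2+|\xi'|^2)\big).
\end{equation}
We show that, for small $\e$, every position of the minimizer is contradictory. The construction is invariant under exchanging $E$ and $G$ and reflecting the problem, so we may assume $x\geq x'$. We write $b=b_i^+$ and $\Theta=\Theta_i$.

\smallskip
\noindent{\it Step 2. The case $x>x'=0$.}
Since $\Theta$ is finite, we have $b>0$ and $\Theta=x/\e^2$. Use $\Psi(\cdot,\cdot,z',t')$ as a test function for $E$. Its normal slope is $p=\e^{-2}+o(1)$ and its spatial Hessian is $o(\e^{-2})$. By \eqref{F}, \eqref{Ht} and \eqref{small}, we get $b(y)\e^{-2}\leq o(\e^{-2})$, which is impossible.

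\smallskip
\noindent{\it Step 3. The case $x\geq x'>0$.}
If $x=x'$, we replace $\Theta$ by the first expression in \eqref{Theta}, which is smooth and touches $\Theta$ from above. So $\Theta$ is $C^2$ near $(x,x')$ and homogeneous of degree $1$ or $0$. Let $\pi=\Theta_x\geq0$ and $\pi'=-\Theta_{x'}\geq0$. Then
\begin{equation}\label{ppi}
|p-\pi|+|p'-\pi'|\leq C\rho|q|=o(1).
\end{equation}

Suppose first that $\pi=0$ and $q=0$, so that $y=y'$. If $x\neq x'$, then the first and second spatial derivatives of $\Psi$ vanish. Testing $E$ and $G$ separately gives $1+\tau\leq0$ and $1-\tau\leq0$, which is absurd. If $x=x'$, then $E$ meets the translate of $G$ by $t-t'$ in time at $(z,t)$. By minimality, these sets do not meet near $z$ at earlier times. This contradicts Lemma~\ref{local}.

So $P=(p,q)$ and $P'=(p',q')$ are nonzero. Set
$$\ell=\rho+x-x',\qquad\mu=\rho+\frac{x-x'}x\geq\ell.$$
For both expressions in \eqref{Theta}, the fact that $\Theta\to0$ and $x\to0$ gives
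\begin{equation}\label{facts}
\ell=o(\e),\qquad x\pi=o(\e^{-1}),\qquad0\leq x\pi-x'\pi'\leq\mu\,x\pi.
\end{equation}
For the second expression we also have $x\pi=x'\pi'$ and $x-x'\leq2\e x$, so that $\mu\leq3\e$.

Let $\theta=|q|/|q'|=1+O(\ell)$, with $\theta=1$ if $q=0$. We apply Lemma~\ref{two} with
$$\lambda=x|P|,\qquad\lambda'=\theta x'|P'|.$$
Put $\lambda_0^2=x^2(\pi^2+|q|^2)$ and $\lambda_0'^2=x'^2(\pi'^2+|q|^2)$. By \eqref{ppi} and \eqref{facts},
\begin{equation}\label{lam}
\frac\lambda{\lambda_0}=1+O(\ell),\quad\frac{\lambda'}{\lambda_0'}=1+O(\ell),\quad\lambda'\leq C\lambda,\quad|\lambda-\lambda'|\leq C\mu\lambda.
\end{equation}

{\it Second-order terms.}
Choose a tangential orthonormal frame $\nu,v_1,\dots,v_{n-2}$ at $z$ with $q(\nu)=|q|$ and $q(v_k)=0$. By \eqref{small}, there is such a frame at $z'$, for $q'$, within distance $C\ell$ of the first one. We take
$$e_0=(|q|,-p\nu)/|P|,\qquad e_k=(0,v_k)\quad(k\geq1),$$
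and similarly at $z'$. Only $e_0$ and $e_0'$ have normal components, and those of $(\lambda e_0,\lambda'e_0')$ are $|q|\,(x,x')$. By homogeneity, the Hessian of $\Theta$ vanishes in this direction. So $\Theta$ does not contribute to the right-hand side of \eqref{twoeq}.

The tangential components of $\lambda e_0$ and $\lambda'e_0'$ are $-xp\nu$ and $-\theta x'p'\nu'$. By \eqref{ppi}, \eqref{facts} and \eqref{lam}, the tangential components of $\lambda e_k$ and $\lambda'e_k'$ differ by at most $C\mu\lambda$ for all $k\geq0$. By \eqref{hess}, the right-hand side of \eqref{twoeq} is at most $o(1)(1+\mu^2/\e^2)\lambda^2$.

{\it First-order terms.}
By \eqref{small} and \eqref{lam}, the time derivatives contribute at least
$$c\lambda^2-C|\tau|\mu\lambda^2=\big(c-o(1)\mu/\e\big)\lambda^2,\qquad c>0.$$
Replacing $p,p'$ by $\pi,\pi'$ in $H$ costs $o(1)\lambda^2$. Next,
$$\big|\lambda^2\tilde H(z,\pi,q)-\lambda'^2\tilde H(z',\pi',q')\big|\leq C\mu\lambda^2(|q|+x\pi)=o(1)\frac\mu\e\lambda^2.$$
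If $\mu\geq1/2$, this follows from the bound on $\tilde H$ in \eqref{Ht}. If $\mu<1/2$, then $(1-\mu)\pi\leq\pi'\leq\pi/(1-\mu)$, and it follows from the bounds on the derivatives. Altogether, \eqref{twoeq} becomes
\begin{equation}\label{key}
c+\frac M{\lambda^2}\leq o(1)\Big(1+\frac{\mu^2}{\e^2}\Big),\qquad M:=\lambda^2b(y)\pi-\lambda'^2b(y')\pi'.
\end{equation}

{\it The drift term.}
If $b\equiv0$ or $\pi=0$, then $M=0$ and $\mu\leq3\e$, which contradicts \eqref{key}.

Suppose that $b>0$ and $\pi>0$. Let $s=1-\sqrt{x'/x}$. Then $\pi=s/\e^2$ and $\mu\leq\rho+2s$. We have $x'^2\pi'^3=(1-s)x^2\pi^3$ and $x'^2\pi'=(1-s)^3x^2\pi$, so that $\lambda_0'^2\pi'\leq(1-s)\lambda_0^2\pi$. Using \eqref{lam} and $\ell=o(\e)$, we find for some constants $c_1,c_2>0$
$$\frac M{\lambda^2}\geq c_1s\pi-C\ell\pi=\frac{c_1s^2-C\ell s}{\e^2}\geq c_2\frac{\mu^2}{\e^2}-o(1).$$
This contradicts \eqref{key}.

Suppose finally that $b<0$ and $\pi>0$. Then $\log(x/x')>\e$ and $\mu\leq3\e$. With $\sigma=x\pi=x'\pi'$,
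\begin{align*}
\lambda_0'^2\pi'-\lambda_0^2\pi&=\sigma^3\Big(\frac1{x'}-\frac1x\Big)-\sigma(x-x')|q|^2\\
&\geq\e\pi\lambda_0^2-3\e\sigma x|q|^2\ \geq\ \e\lambda_0^2(\pi-3|q|).
\end{align*}
Hence $M/\lambda^2\geq(c_1\e-C\ell)\pi-C\e|q|\geq-o(1)$, which again contradicts \eqref{key}.

\smallskip
\noindent{\it Step 4. The case $x=x'=0$ and $y\neq y'$.}
Now $\e$ is fixed and small, and we denote the minimizer by $(\bar y,\bar t,\bar y',\bar t')$. It is a minimizer for both values of $i$. Let $\Psi_0$ be the restriction of $\Psi$ to $x=x'=0$. By Taylor's formula, near the minimizer,
\begin{equation}\label{split}
\Psi_0(y,t,y',t')-\min\Psi\leq\phi(y,t)+\phi'(y',t'),
\end{equation}
where $\phi$ and $\phi'$ are the two linear parts plus large quadratic terms. Increasing these terms if necessary, $\phi$ and $\phi'$ are tangential test functions for $E$ and $G$. Let $U_i$ and $V_i$ be their profiles. Evaluate $\Psi$ at pairs with $x=x'$, where $\Theta_i=0$. If the neighborhoods are small enough, we obtain
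\begin{equation}\label{UV}
U_i(x)+V_i(x)\leq-\gamma x\quad\text{for small }x,\qquad\gamma=\frac{K\rho(\bar y,\bar y')^4}{2\e^4}.
\end{equation}

Both tangential gradients are nonzero. By Lemma~\ref{slopes}(ii), the limits of $U_i(x)/x$ and $V_i(x)/x$ exist in $[-\infty,+\infty]$. The first one is not $+\infty$. If $b_i^+\geq0$, this is Lemma~\ref{slopes}(i). If $b_i^+<0$, then Lemma~\ref{slopes}(iii), applied to $G$ and the reflected problem, shows that $V_i(x)/x$ is bounded below, and we use \eqref{UV}. By symmetry, the second limit is not $+\infty$ either.

So there are real numbers $p_i,p_i'$, larger than these two limits, with $p_i+p_i'\leq-\gamma/2$. We apply Lemma~\ref{slopes}(iv) to $E$ and to $G$, and add. Since $S$ is odd and nondecreasing in $p$, and depends on $q$ only through $|q|$,
$$0\leq p_2+p_2'+S(\bar y,p_1,q)+S(\bar y',p_1',q')\leq-\frac\gamma2+S(\bar y,p_1,q)-S(\bar y',p_1,q').$$
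By \eqref{SLip}, the last difference is at most $C_*\rho^4/\e^4$. The constant $C_*$ does not depend on $K$, since the weight equals $1$ on $\Sigma$. We reach a contradiction by fixing $K>4C_*$.

\smallskip
\noindent{\it Step 5. The case $x=x'=0$ and $y=y'$.}
Choose a chart with $\bar y=0$. For large $A$, \eqref{split} holds with the tangential test functions
$$\phi=\tau_1(t-\bar t)+A(|y|^4+(t-\bar t)^2),\qquad\phi'=\tau_2(t'-\bar t')+A(|y'|^4+(t'-\bar t')^2),$$
where $\tau_1+\tau_2=2$. Their profiles satisfy $U_i+V_i\leq0$. By symmetry we may assume $\tau_1>0$. Lemma~\ref{arrive} gives a phase $i$ with $b_i^+<0$ and $\overline p_i\geq p_*:=\tau_1/\beta_i$. Hence $\liminf V_i(x)/x\leq-p_*$.

In the reflected problem, the coefficient for negative slopes is $b_i^+$. At $\bar y$,
\begin{equation}\label{forb}
\frac{\tau_2}{m_i}+b_i^+p\geq\frac2{m_i}\qquad\text{for all }p\leq-p_*.
\end{equation}
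By Lemma~\ref{slopes}(iii), $\liminf V_i(x)/x$ is finite. By Lemma~\ref{slopes}(ii) and \eqref{forb}, it is a limit, because $D_y^2\phi'=0$ at $\bar y$. The same argument applies to the profile $\hat V_i\leq V_i$ of $\phi'+|y'|^4$. So $\hat V_i(x)/x\to\hat p\in(-\infty,-p_*]$.

Fix a small $\delta>0$. For small $r>0$, let $\psi(x)=\hat px+\delta(x-r)^2/r$. The function $\hat V_i-\psi$ equals $o(r)$ at $r$, and $-\delta r+o(r)$ at $0$ and at $2r$. So it has a local maximum at some $x\in(0,2r)$, where $|\psi'-\hat p|\leq2\delta$ and $\psi''=2\delta/r$. At the corresponding point of $G$,
$$|y'|^4\leq V_i(x)-\hat V_i(x)\leq Cr.$$
The tangential gradient there is $O(r^{3/4})$, so the term containing $\psi''$ in \eqref{sep} is $O(r^{1/2})$. Letting $r\to0$ and then $\delta\to0$, we get $\tau_2/m_i+b_i^+\hat p\leq0$. This contradicts \eqref{forb} and ends the proof.
\end{proof}

\section{Existence and approximation by smooth media.}\label{sec-ex}

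\begin{teo}\label{exist}
Assume \eqref{A2} and \eqref{NT}. For every $u_0\in C(\T^n)$, problem \eqref{pb} has a unique solution $u$ with $u(\cdot,0)=u_0$. The set $\{u\geq s\}$ depends only on $\{u_0\geq s\}$, and $\{u>s\}$ depends only on $\{u_0>s\}$.
\end{teo}

\begin{proof}
Smooth functions $g$ which do not depend on $x$ near $\Sigma$ are dense in $C(\T^n)$. For such a $g$ and large $C_g$, the function $g+C_gt$ is a supersolution. Indeed, a test function touching it from below on $\Sigma$ has $\partial_i\phi\leq0$, so that $J[\phi]\leq0$. Likewise $g-C_gt$ is a subsolution.

We use Perron's method \cite[Section 4]{cil}. Let $u$ be the supremum of the subsolutions which are at most $u_0$ at $t=0$. Theorem~\ref{comp} and these barriers give $u^*=u_*=u_0$ at $t=0$, and $u^*$ is a subsolution by stability. Suppose that $u_*$ is not a supersolution at a point $(z_0,t_0)$ of $\Sigma\times(0,T)$. Then some $\phi$ touches it from below there with $F_1^*,F_2^*<0<J$. The function $\phi+\delta-|z-z_0|^4-(t-t_0)^4$ satisfies the same inequalities nearby. It is a subsolution there, since $J$ is nondecreasing in the slopes. So the usual bump construction contradicts the maximality of $u$, as it does away from $\Sigma$. Theorem~\ref{comp} now gives $u^*\leq u_*$ and uniqueness.

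Let $v$ be another solution with $\{u_0\geq s\}\subset\{v(\cdot,0)\geq s'\}$. By Theorem~\ref{comp}, $\{u\geq s\}$ does not meet $\{v\leq s'-\delta\}$ for any $\delta>0$. So $\{u\geq s\}\subset\{v\geq s'\}$. The open sets are treated by reflection.
\end{proof}

We now show that, when the surface tension jumps, this solution is the one selected by smoothing the medium. Let $X$ be the signed distance to $\Sigma$, positive in $\Omega_2$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$ and $\chi'>0$ on $(-1,1)$. Extend the coefficients of each phase smoothly across $\Sigma$. For small $\eta>0$, define $\log a^\eta$, $1/m^\eta$ and $f^\eta$ as the convex combinations of their values for $i=1,2$, with weights $1-\chi(X/\eta)$ and $\chi(X/\eta)$. The level set operator of this smooth medium is
$$F^\eta[u]=(1-\chi)F_1[u]+\chi F_2[u]-\eta^{-1}\omega\chi'\,\partial_Xu,\qquad\omega=\log(a_2/a_1).$$
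Let $u^\eta$ be the continuous viscosity solution of $F^\eta=0$ with initial datum $u_0$ (see \cite{giga}).

\begin{teo}\label{approx}
Assume \eqref{A2}, \eqref{NT} and $a_1<a_2$ on $\Sigma$. As $\eta\to0$, $u^\eta$ converges locally uniformly on $\T^n\times[0,T)$ to the solution given by Theorem~\ref{exist}.
\end{teo}

\begin{proof}
The barriers $g\pm C_gt$ work for all small $\eta$. So the half-relaxed limits of $u^\eta$ equal $u_0$ at $t=0$. By Theorem~\ref{comp} and reflection, it suffices to check that the upper limit $\overline u$ is a subsolution on $\Sigma$. We use a perturbed test function \cite{evans}.

Suppose that a test function touches $\overline u$ from above at a point of $\Sigma$, with $J<0$ and $F_{1*},F_{2*}>0$. Let $\bar q$ be its tangential gradient. Increase its normal slopes slightly, to $p_1$ and $p_2$, keeping $J<0$. For any $\Lambda\geq0$, we may then replace it by $\phi(y,t)+p_ix-\Lambda x^2$ in $\overline\Omega_i$, with a strict contact. Here $\phi$ is its restriction to $\Sigma$ plus a quartic term. Let $\psi$ be smooth, with $\psi'=-p_1$ on $(-\infty,-2]$ and $\psi'=p_2$ on $[2,\infty)$. Then
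$$\phi^\eta=\phi+\eta\psi(X/\eta)-\Lambda X^2$$
converges uniformly to this test function. It is enough to choose $\psi$ and $\Lambda$ so that $F^\eta[\phi^\eta]>0$ in a fixed neighborhood of the contact point, for all small $\eta$. Writing $D\phi^\eta=(p,q)$, we have
$$F^\eta[\phi^\eta]=R+\frac{2\Lambda|q|^2}{p^2+|q|^2}-\frac Q\eta,\qquad Q=\frac{|q|^2\psi''}{p^2+|q|^2}+\omega\chi'p.$$
The term $R$ is bounded independently of $\eta$ and $\Lambda$ where $\Lambda|X|\leq1$.

\smallskip
\noindent{\it Case 1: $\bar q\neq0$.}
Let $c(p)=p(p^2+|\bar q|^2)^{-1/2}$, and let $\bar\omega$ be the value of $\omega$ at the contact point. The inequality $J<0$ reads $e^{\bar\omega}c(p_2)<c(-p_1)$. Increasing $p_2$ if necessary, we also have $e^{\bar\omega}c(p_2)>-1$. Choose a smooth nonincreasing $\Phi$, equal to $c(-p_1)$ on $(-\infty,-2]$ and to $e^{\bar\omega}c(p_2)$ on $[2,\infty)$, with $\Phi'<0$ on $[-1,1]$. Since $|\Phi|<1$, we can define $\psi'$ by $e^{\bar\omega\chi}c(\psi')=\Phi$. When $(p,q,\omega)=(\psi',\bar q,\bar\omega)$, $Q$ is a positive multiple of $\Phi'$. So $Q<0$ for $|X|\leq\eta$, near the contact point and for small $\eta$. For $|X|>\eta$ we have $\chi'=0$ and $\psi''\leq0$, so $Q\leq0$. It remains to take $\Lambda$ large.

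\smallskip
\noindent{\it Case 2: $\bar q=0$.}
Take $\Lambda=0$. Now $p_2=J<0$. Since the increase of the slopes was small, we still have $\phi_t/m_i+b_i^\pm p_i-\Delta_\Sigma\phi>0$ at the contact point, where $\pm p_i\geq0$. By \eqref{NT}, $b_1^\pm\geq0$, so we can increase $p_1$ until $p_1>0$. Choose $\psi$ with $\psi'<0$ and with $\psi''$ supported in $[-1/2,1/2]$. Near the contact point $|q|$ is small. Hence $Q\leq0$, and $Q$ is bounded away from $0$ when $X/\eta$ stays in a compact subset of $(-1,1)$. Outside a large enough such subset, $\chi$ is close to $0$ or $1$, and $R$ is close to one of the two positive quantities above. So $F^\eta[\phi^\eta]>0$ for small $\eta$.
\end{proof}

\section{On trapping interfaces.}\label{sec-trap}

The next result does not use \eqref{A2}. Up to a reflection, it covers every failure of \eqref{NT} under \eqref{A2}.

\begin{teo}\label{trap}
Let $y_0\in\Sigma$ and $b_i^+(y_0)<0$. Suppose that one of the following holds, with $j\neq i$:
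\begin{itemize}
\item[(a)] $a_i(y_0)<a_j(y_0)$;
\item[(b)] $b_j^-(y_0)<0$;
\item[(c)] $b_j^-\equiv0$ on the component of $y_0$.
\end{itemize}
Then the comparison principle for \eqref{pb} fails. In case \emph{(b)}, there is a smooth initial datum for which no continuous function is a viscosity solution in both open phases, whatever condition is imposed on $\Sigma$.
\end{teo}

\begin{proof}
We construct a subflow $E$ and a coflow $G$ which are disjoint at $t=0$ and contain $(y_0,T_0)$, for a small $T_0>0$. Then $\one_E$ and $1-\one_G$ violate comparison. Both sets are taken empty for $t>T_0$.

Let $w_0$ be smooth, with $0$ a regular value and $\{w_0\geq0\}\subset\Omega_i\cup\{y_0\}$. We require $w_0=x-\delta|y-y_0|^2$ near $y_0$, where $x$ is extended as a signed distance. For small $\delta$, $F_i[w_0](y_0)=b_i^+(y_0)+O(\delta)<0$. So there is a smooth $g$ with $g(y_0)>0$ and $g/m_i+F_i[w_0]<0$ on $\{w_0=0\}$. Let
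$$w=w_0+(t-T_0)g,\qquad E=\{w\geq0,\ 0\leq t\leq T_0\}.$$
If $T_0$ is small, then $E$ lies in $\Omega_i$ except for the point $(y_0,T_0)$. Moreover $Dw\neq0$ and $F_i[w]<0$ on its lateral boundary. Hence $F_{i*}[\phi]\leq0$ wherever $\phi|_E$ has a local minimum, and $E$ is a subflow.

In case (b), we obtain $G$ by the same construction in $\Omega_j$, for the reflected problem.

In case (c), let $G=\{0\leq x\leq x_1-Ct\}\subset\overline\Omega_j$, with $x_1$ small and $C$ large. At a local minimum on $\Sigma$ we have $\phi_t\leq0$, $q=0$, $p_j\geq0$ and $D_y^2\phi\geq0$. Since $b_j^-\equiv0$, the reflected inequality for $F_j$ holds.

In case (a), we have $j=2$ and $k<1$. Let
$$G=\{x\geq0,\ |y-y_0|^2+(x-x_1)^2\leq x_1^2+r^2-Ct\}\subset\overline\Omega_2,$$
with $x_1$ small, $r\ll x_1$, $C$ large and $CT_0<r^2$. The inequality in $\Omega_2$ holds because $C$ is large. At a local minimum on $\Sigma$, Lagrange's rule gives $p_2\geq0$ and $|q|\leq C'(r/x_1)p_2$. Since $|S|\leq C'|q|$, we get $J\geq0$. So $G$ is a coflow.

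Finally, in case (b), take $u_0$ smooth, equal to $1$ on $E\cap\{t=0\}$ and to $-1$ on $G\cap\{t=0\}$. Let $u$ be a continuous solution in both open phases. By Lemmas~\ref{level} and~\ref{local}, used inside the phases, $u>1/2$ on $E$ and $u<-1/2$ on $G$ for $t<T_0$. This contradicts the continuity of $u$ at $(y_0,T_0)$.
\end{proof}

We conclude with the equation $V=m(f-\kappa)$. Here solutions are understood in Ishii's sense, as in \cite{ds}. Test functions are $C^2$ across $\Sigma$, and on $\Sigma$ one requires $\min_iF_{i*}\leq0$ for subsolutions and $\max_iF_i^*\geq0$ for supersolutions.

\begin{coro}\label{dzs}
Let $a\equiv1$, and suppose that $|f_i|\neq|h_i|$ at every point of $\Sigma$, for $i=1,2$. There is a continuous solution in Ishii's sense for every continuous initial datum if and only if there are no $y\in\Sigma$ and $i\neq j$ such that
\begin{equation}\label{crit}
f_j(y)<h_i(y)<f_i(y).
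\end{equation}
\end{coro}

\begin{proof}
We have $b_i^+=h_i-f_i$ and $b_j^-=f_j-h_i$, so $\Sigma$ is non-characteristic. If \eqref{crit} holds somewhere, then Theorem~\ref{trap}(b) applies. Otherwise \eqref{NT} holds, and we check that the solution $u$ of Theorem~\ref{exist} is a solution in Ishii's sense. Let $\phi\in C^2$, and let $u-\phi$ have a strict local maximum on $\Sigma$. The test function $\phi-\delta x$ has $J=-2\delta$ on $\Sigma$. So $F_{i*}[\phi-\delta x]\leq0$ for some $i$ at a nearby maximum point, and we let $\delta\to0$. The supersolution property follows by reflection.
\end{proof}

For example, continuous solutions exist if $f_1,f_2>|h_1|$ on $\Sigma$. This includes all positive forcings when $\Sigma$ is flat. They fail to exist for some smooth data if $\Omega_1$ is a ball of radius $R$ and $f_1>(n-1)/R>f_2>0$ are constants. The obstruction is local, so it also occurs for the Dirichlet problem considered in \cite{ds}.

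\appendix
\section{Proof of Lemma~\ref{local}.}

We use Euclidean coordinates, in which $H(z,P)=-D\log a_i\cdot P-f_i|P|$. Suppose that $(z_0,t_0)\in E\cap G$. Fix a small $R\leq1$ such that $\overline B_R(z_0)\subset\Omega_i$ and $E$, $G$ are disjoint in this ball at the times just before $t_0$.

\smallskip
\noindent{\it Step 1. For small $s>0$, $E$ and $G$ have points at time $t_0-s$ within distance $C\sqrt s$ of $z_0$.}
Let $\phi=|z-z_0|^2+C_1(t-t_0)$, with $C_1$ so large that $F_{i*}[\phi]>0$ in $B_R(z_0)$. The minimum of $\phi$ on $E\cap\{|z-z_0|^2\leq2C_1s,\ |t-t_0|\leq s\}$ is nonpositive. So it is not attained on the top or on the side of this cylinder. It is not attained inside either, so it is attained at time $t_0-s$. The same argument applies to $G$.

\smallskip
\noindent{\it Step 2. A weighted distance stays positive.}
Let $\omega=R^2-|z-z_0|^2-\Lambda(t-t_1)$, where $\Lambda$ is large and $t_1<t_0$ is so close to $t_0$ that $\Lambda(t_0-t_1)\leq R^2/2$. We claim that, for some $c>0$,
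\begin{equation}\label{wd}
|z-z'|\geq c\,\omega(z,t)\,\omega(z',t)
\end{equation}
whenever $(z,t)\in E$, $(z',t)\in G$, $t_1\leq t<t_0$ and both weights are positive. This contradicts Step 1.

Take $c$ small, and such that \eqref{wd} holds at $t=t_1$. Let $\psi=-\log\omega$. If \eqref{wd} fails, then for some $T'<t_0$ and $\delta>0$ the function
$$\Psi=\log|z-z'|+\psi(z,t)+\psi(z',t)+\frac\delta{T'-t}$$
has a minimum smaller than $\log c$ among such pairs with $t<T'$. At the minimum point, $t>t_1$. Put $\rho=|z-z'|$, $e=(z-z')/\rho$ and $\omega=\omega(z,t)$. Since $\rho\leq c\,\omega\,\omega(z',t)$, the two weights are comparable and $\rho\leq Cc\,\omega^2$. The constants below do not depend on $\Lambda$.

We have $P=e/\rho+D\psi(z)$ and $P'=e/\rho-D\psi(z')$, where $|D\psi|\leq C/\omega$. Let $(v_k)$ be an orthonormal basis of $e^\perp$, and let $\psi_k=D\psi(z)\cdot v_k$. As $\rho^2/\omega^2\leq C\rho$, we can choose
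$$e_k=v_k-\rho\psi_ke+O(\rho),\qquad e_k'=v_k+\rho\psi_ke+O(\rho).$$
Then $\sqrt m\,e_k-\sqrt{m'}\,e_k'=-2\sqrt m\,\rho\psi_ke+O(\rho)$. The Hessian of $\log|\cdot|$ at $z-z'$ is $(I-2e\otimes e)/\rho^2$. So the first term of $\Psi$ contributes $-4m\psi_k^2+O(1/\omega)$ to $D^2\Psi[\xi_k,\xi_k]$. Since $D^2\psi=D\psi\otimes D\psi+2I/\omega$, each of the next two terms contributes $m\psi_k^2+O(1/\omega)$. Hence $\sum_kD^2\Psi[\xi_k,\xi_k]\leq C/\omega$. Moreover,
$$|mH(z,P)-m'H(z',P')|\leq C(\rho|P|+|P-P'|)\leq C/\omega,\qquad\Psi_t\geq\Lambda/\omega.$$
Lemma~\ref{two} gives $\Lambda\leq C$, which is false for large $\Lambda$. \qed

\end{document}
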